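# Midpoint locally uniformly rotund and smooth norms with the Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every separable Banach space containing a copy of $L_1[0,1]$ has an equivalent norm with the Daugavet property that is midpoint locally uniformly rotund, Kadec–Klee and Gâteaux smooth. On $L_1[0,1]$ the norm can be taken arbitrarily close to the usual one, with the dual norm also having the Daugavet property. This solves a problem of Dantas, Kaasik and Perreau. We also show that every Daugavet norm on a separable space is a uniform limit of strictly convex Daugavet norms.

## 1. Introduction

Scalars are real or complex. A Banach space has the *Daugavet property* (DPr) if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$. A norm is *midpoint locally uniformly rotund* (MLUR) if $\|x\pm h_m\|\to\|x\|$ implies $\|h_m\|\to0$. It is *weakly MLUR* if the same hypothesis implies $h_m\to0$ weakly. It is *Kadec–Klee* if weak and norm convergence of sequences agree on the unit sphere. "Smooth" means Gâteaux smooth.

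**Previous results.** Dantas, Kaasik and Perreau [DKP] constructed the first strictly convex Banach space with the DPr. They found norms on $L_1[0,1]$, arbitrarily close to the usual one, that are weakly MLUR and smooth, have the operator Daugavet property, and whose duals have the DPr. They showed that their norms are not MLUR, and recorded as open whether a Daugavet norm can be MLUR. MLUR norms with weaker diameter two properties were known from [AHNTT].

Without any rotundity or smoothness, it is known that every separable space containing $C[0,1]$ has an equivalent Daugavet norm ([KMRZW, Corollary 8.4.12], as quoted in [H]).

**New results.**

**Theorem A.** *For every $\varepsilon>0$ there is a lattice norm $\rho$ on $L_1[0,1]$, with $\|\cdot\|_1\le\rho\le(1+\varepsilon)\|\cdot\|_1$, that is MLUR, Kadec–Klee and smooth, has the operator Daugavet property, and whose dual norm has the DPr.*

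**Theorem B.** *Every separable Banach space containing an isomorphic copy of $L_1[0,1]$ has an equivalent norm that is MLUR, Kadec–Klee and smooth, and has the DPr.*

**Theorem C.** *If $(X,\|\cdot\|)$ is separable and has the DPr, then for every $\varepsilon>0$ there is a strictly convex norm with the DPr between $\|\cdot\|$ and $(1+\varepsilon)\|\cdot\|$.*

Theorem A keeps all the properties listed above from [DKP] and solves their problem. Theorem B applies, for example, to $C[0,1]$ and to $L_1\oplus W$ for every separable $W$. Since $L_1$ embeds in $C[0,1]$, it both weakens the hypothesis and strengthens the conclusion of the result from [KMRZW].

A Daugavet norm cannot be weakly locally uniformly rotund or Fréchet smooth (see [DKP]). Separability cannot be dropped from Theorem B, by [H, Theorem 10.2]. Nor can it be dropped from Theorem C, since $\ell_\infty/c_0$ has the DPr but no equivalent strictly convex norm [B].

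**Sources of ideas.** Section 2 is a version of Roberts's needle points [R], which were used in $L_1$ by Bourgain–Rosenthal [BR] and Kadets–Werner [KW]. The small-support arguments in Section 4 follow [DKP]. Lemma 5.1 is in the spirit of the renorming of Daugavet pairs in [KSSW].

**Standard facts used.**

* $X$ has the DPr if and only if, for all $y\in S_X$, $x^*\in S_{X^*}$ and $a>0$, the slice $\{z\in B_X:\operatorname{Re}x^*(z)>1-a\}$ contains $z$ with $\|y+z\|>2-a$ [KSSW]. In that case every nonempty relatively weakly open subset of $B_X$ contains such a $z$ [S].
* A bounded sequence in $L_1$ has a subsequence whose Cesàro means converge a.e. to an integrable function (Komlós [K]).
* A bounded sequence in $L_1$ has a subsequence that is the sum of a weakly convergent sequence and a disjointly supported sequence. Weakly convergent sequences are uniformly integrable [AK, §5.2].
* Every separable space has an equivalent norm that is locally uniformly rotund (LUR) and smooth [DGZ, Chapter II]. In the complex case, average the square of such a real norm over the circle.

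We obtain MLUR and Kadec–Klee together, as special cases of the following property.

**(M)** If $\|x_m^\pm\|\to\|x\|$ and $\frac12(x_m^++x_m^-)\to x$ weakly, then $x_m^\pm\to x$ in norm.

To verify (M), it suffices to obtain its conclusion along a subsequence. For vectors, $o(1)$ denotes a norm-null sequence.

## 2. Needles

Let $\Omega=[0,1]^{\mathbb N\times\mathbb N}$, with product measure $\mu$ and expectation $\mathbb E$. Then $L_1(\mu)$ is lattice isometric to $L_1[0,1]$. The variable with index $(l,i)$ has *level* $l$. A function is *cylindrical* if it depends on finitely many levels. In Sections 2–5, $\|\cdot\|$ denotes an $L_1$-norm.

Choose $\theta_l>0$ inductively so that
$$\theta_l+\sqrt{M_l\theta_l}\le2^{-l},\qquad M_l=\prod_{j<l}e^{1/\theta_j}.$$
Let $\xi_{l,i}\ge0$ be a function of the variable $(l,i)$ whose law has density $\theta_lt^{-2}$ on $[1,e^{1/\theta_l}]$ and its remaining mass at $0$. Put $U_{l,i}=\{\xi_{l,i}\ne0\}$. For $t\ge1$,
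$$\mathbb E\xi_{l,i}=1,\quad \mu(U_{l,i})\le\theta_l,\quad \mu(\xi_{l,i}>t)\le\theta_l/t,\quad \mathbb E\big(\xi_{l,i}^21_{\{\xi_{l,i}\le t\}}\big)\le\theta_lt.$$

Let $\mathcal C_k$ be the convex cone generated by the products $\xi_{l_1,i_1}\cdots\xi_{l_r,i_r}$ with $k<l_1<\dots<l_r$, including the empty product $1$.

**Lemma 2.1.** *Let $\eta\in\mathcal C_k$.*

1. *If $\mathbb E\eta\le1$, there is a constant $c\in[0,1]$ with $\mathbb E\min(1,|\eta-c|)\le2^{-k}$.*
2. *For every $\beta\ge0$, $\ \inf_c\|\eta-c\|\le\|(\eta-\beta)_+\|+2^{-k}(\beta+\mathbb E\eta)$.*

*Proof.* (1) Let $l>k$ be the highest level occurring in $\eta$. Write $\eta=\eta_0+\sum_{i\ge1}\eta_i\xi_{l,i}$, a finite sum in which all $\eta_i\in\mathcal C_k$ involve only lower levels. Omit zero terms and put $a_i=\mathbb E\eta_i$. Then $\sum a_i\le1$ and $\eta_i\le M_la_i$.

Let $\xi_i'=\xi_{l,i}1_{\{\xi_{l,i}\le1/a_i\}}$ and $c_i=\mathbb E\xi_i'\in[0,1]$. The probability that $\xi_i'\ne\xi_{l,i}$ for some $i$ is at most $\theta_l$. By independence,
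$$\mathbb E\Big|\sum_{i\ge1}\eta_i(\xi_i'-c_i)\Big|^2\le\sum_{i\ge1}M_la_i^2\,\frac{\theta_l}{a_i}\le M_l\theta_l .$$
So, in the metric $\mathbb E\min(1,|f-g|)$, the function $\eta$ is within $2^{-l}$ of $\eta_0+\sum c_i\eta_i$. The latter belongs to $\mathcal C_k$, has mean at most $1$, and involves only lower levels. Iterate, using $\sum_{l>k}2^{-l}=2^{-k}$.

(2) Assume $\eta\neq0$ and put $b=\beta+\mathbb E\eta$. By (1), there is $c\in[0,b]$ with $\mathbb E\min(b,|\eta-c|)\le2^{-k}b$. Now integrate the inequality $|\eta-c|\le\min(b,|\eta-c|)+(\eta-\beta)_+$. ∎

## 3. A lattice norm

For Theorem B we need countably many copies of $\Omega$ and one copy at infinity. Put
$$S=\mathbb N\cup\{\infty\},\qquad L=L_1(\Omega\times S),\qquad Z=L_1(\Omega\times\mathbb N)\subset L,$$
with counting measure on $S$. We use the following notation.

* The functions $F_s$, $s\in S$, are the *coordinates* of $F\in L$, and $e_s$ is the indicator of $\Omega\times\{s\}$.
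* $P_n$ is the restriction to the coordinates $1,\dots,n$.
* $\ell_1\subset Z$ is the subspace of functions with constant coordinates.
* $f\oplus t=f+te_\infty$ for $f\in Z$ and $t\ge0$.

Functions on $\Omega$ act on $L$ by multiplication. A weakly convergent sequence $(u_m)$ in $Z$ is uniformly integrable and satisfies $\sup_m\|u_m-P_nu_m\|\to0$ as $n\to\infty$.

### Definition of the norm

Fix $0<\varepsilon\le1$. Choose a countable dense subset of $\{f\oplus t:f\ge0,\ t\ge0\}$ consisting of functions $g=g'\oplus t$, where $g'$ is cylindrical and has finitely many nonzero coordinates.

An *index* is a pair $\alpha=(g,k)$, with $g$ in this set and $k\ge1$, such that $g'=P_kg'$ and $g'$ depends only on levels $\le k$. Its cone is
$$\mathcal G_\alpha=\Big\{\sum_{s\in S,\ s>k}\eta_s\,(g'+te_s):\ \eta_s\in\mathcal C_k,\ \text{finitely many nonzero}\Big\}.$$
Note that $g\in\mathcal G_\alpha$. We add one more index, $\alpha=0$, with $\mathcal G_0=L_+$ and a fixed $k\ge3$ satisfying $2^{-k}\le\varepsilon/2$. Let $d_\alpha(v)=\operatorname{dist}(v,\mathcal G_\alpha)$. This function is sublinear and $1$-Lipschitz.

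Let $E_j$ integrate out the levels $1,\dots,j$. For $v\in L_+$ put $\bar v=\sum_sv_s$ and $Hv=\sum_{j\ge1}2^{-j}E_j\bar v$. Given $\alpha$, put $\delta=2^{-k}$ and
$$(Av)_s=(1-\delta)v_s+\delta\,2^{-s}Hv,\qquad\text{where }2^{-\infty}=0.$$
Then $\|Av\|=\|v\|$, $Av\ge(1-\delta)v\ge v/2$, and $\|Av-v\|\le2\delta\|v\|$. Define
$$p_\alpha(F)=\frac12\inf_{v\in L_+}\Big(\int\frac{|F|^2}{Av}+\|v\|+d_\alpha(v)\Big),$$
with $0/0=0$ and $c/0=\infty$ for $c>0$. The bracket is jointly sublinear in $(F,v)$ and increasing in $|F|$. Moreover,
$$\Delta_\alpha(F):=p_\alpha(F)-\|F\|=\frac12\inf_{v\in L_+}\Big(\int\frac{(|F|-Av)^2}{Av}+d_\alpha(v)\Big).$$
Taking $v=|F|$ in the definition of $p_\alpha$ gives
$$0\le\Delta_\alpha(F)\le\delta\|F\|+\tfrac12d_\alpha(|F|).\tag{1}$$
Thus $p_\alpha$ is a lattice norm between $\|\cdot\|$ and $2\|\cdot\|$.

Along a minimizing sequence, $\|v\|\le4\|F\|+o(1)$. Since $d_\alpha(|F|)\le\||F|-Av\|+\|Av-v\|+d_\alpha(v)$, the Cauchy–Schwarz inequality gives
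$$d_\alpha(|F|)\le\sqrt{8\|F\|\Delta_\alpha(F)}+8\delta\|F\|+2\Delta_\alpha(F).\tag{2}$$
For any $\eta,v\in L_+$, testing the infimum with $v+2(\eta-Av)_+$ gives
$$2p_\alpha(F)\le\int\frac{|F|^2}{\eta}+\|v\|+d_\alpha(v)+4\|\eta-Av\|.\tag{3}$$

Choose $c_\alpha>0$ with $\sum c_\alpha=1$ and $c_0=1-\varepsilon/2$, and set
$$\rho=\sum_\alpha c_\alpha p_\alpha .$$
By (1), $\|\cdot\|\le\rho\le(1+\varepsilon)\|\cdot\|$.

### Properties of the norm

**Lemma 3.1.** *Let $p$ be $\|\cdot\|$, one of the $p_\alpha$, or $\rho$. There are positive numbers $\omega_n\to0$, depending only on $p$, such that the following hold.*

(a) *If $F$ is cylindrical, then $\limsup_l\sup_ip(\xi_{l,i}F)\le p(F)$.*

(b) *If $U=U_{l,i}$, then $p(1_UF)+p(1_{U^c}F)\le p(F)+\omega_l\|F\|$ for all $F$.*

(c) *Let $\pi:S\to S$ fix $1,\dots,n$ and map $\{s>n\}$ into itself. Put $(\pi_*F)_s=\sum_{\pi(s')=s}|F_{s'}|$. Then $p(\pi_*F)\le p(F)+\omega_n\|F\|$ for all $F$.*

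*In addition:*

(d) *$\rho(u\oplus t')\ge\rho(u\oplus t)+(t'-t)/4$ for $u\in Z$ and $t'\ge t\ge0$.*

*Proof.* Statements (a)–(c) are clear for $\|\cdot\|$. They pass from the $p_\alpha$ to $\rho$ by dominated convergence. So let $p=p_\alpha$, and let $v$ be nearly optimal for $F\neq0$, with $\|v\|\le5\|F\|$. For $\alpha=0$, all the assertions about $d_\alpha$ below are trivial.

(a) Conditional expectation onto the first $j$ levels commutes with $A$. By Jensen's inequality and martingale convergence, we may therefore take $v$ cylindrical. Choose $\gamma\in\mathcal G_\alpha$ nearly closest to $v$.

Let $\xi=\xi_{l,i}$, where $l$ exceeds $k$ and all levels occurring in $F,v,\gamma$. Then $\xi\gamma\in\mathcal G_\alpha$. By independence,
$$\int\frac{|\xi F|^2}{\xi Av}=\int\frac{|F|^2}{Av},\qquad\|\xi v\|=\|v\|,\qquad\|\xi v-\xi\gamma\|=\|v-\gamma\|.$$
Multiplication by $\xi$ commutes with $E_j$ for $j<l$, so $\|\xi Av-A(\xi v)\|\le2^{1-l}\|v\|$. Apply (3) to $\xi F$, with the pair $(\xi Av,\xi v)$.

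(b) Let $l>k$. As in (a), $\|1_UAv-A(1_Uv)\|\le2^{1-l}\|v\|$, and the same holds for $U^c$.

Split $\gamma\in\mathcal G_\alpha$ as $\gamma'+\gamma''$, where $\gamma'$ collects the products containing $\xi_{l,i}$. Both parts lie in $\mathcal G_\alpha$. The first is supported on $U$, and the second is independent of $U$. Hence
$$d_\alpha(1_Uv)+d_\alpha(1_{U^c}v)\le\|v-\gamma\|+2\|1_U\gamma''\|\le\|v-\gamma\|+2\theta_l\|\gamma\|.$$
Taking $\gamma$ nearly closest to $v$ bounds the left side by $d_\alpha(v)+4\theta_l\|v\|$. Apply (3) on $U$ and on $U^c$, and add.

(c) For $n\ge k$ we have $\pi_*\mathcal G_\alpha\subset\mathcal G_\alpha$, so $d_\alpha(\pi_*v)\le d_\alpha(v)$. By Cauchy–Schwarz, $\int(\pi_*F)^2/\pi_*Av\le\int|F|^2/Av$. Also $\|\pi_*Av-A\pi_*v\|\le2^{-n}\|v\|$. Apply (3).

(d) Take $\alpha=0$, so $\delta\le1/8$. Write $t=\lambda t'$ with $\lambda\in[0,1]$, and let $v$ be nearly optimal for $u\oplus t'$. Obtain $v'$ from $v$, and $\eta$ from $Av$, by multiplying the coordinate $\infty$ by $\lambda$. Then $\|\eta-Av'\|=\delta(1-\lambda)\|v_\infty\|$.

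The bound (3) for $u\oplus t$, with the pair $(\eta,v')$, is smaller than $\int|u\oplus t'|^2/Av+\|v\|$ by at least
$$(1-\lambda)\,\mathbb E\Big(\frac{t'^2}{v_\infty}+\frac{v_\infty}2\Big)\ge(1-\lambda)t'=t'-t.$$
So $p_0(u\oplus t')-p_0(u\oplus t)\ge(t'-t)/2$. Finally, $c_0\ge1/2$ and the other $p_\alpha$ are monotone. ∎

Call $(u_m,b_m)$ a *split sequence with limit $u$* if, for some $n_m\to\infty$,

* $u_m=P_{n_m}u_m$ converges weakly to $u$ in $Z$, and
* $(b_m)$ is bounded in $\ell_1$ and $P_{n_m}b_m=0$.

Apply (c) with $\pi(s)=\infty$ for $s>n_m$, and then use monotonicity and weak lower semicontinuity. For each $p$ in Lemma 3.1, each $\tau\ge0$ and each bounded sequence $t_m\ge0$, this gives
$$\liminf(\|b_m\|+t_m)\ge\tau\quad\Longrightarrow\quad\liminf p\big((u_m+b_m)\oplus t_m\big)\ge p(u\oplus\tau).\tag{4}$$

**Lemma 3.2 (smoothness).** *Let $F\ne0$, and let $G\in L$ be supported in $(\Omega\times\mathbb N)\cup\{F\ne0\}$. Then the function $t\mapsto\rho(F+tG)$, $t\in\mathbb R$, is differentiable at $0$.*

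*Proof.* By convexity and dominated convergence, it suffices to show for each $p=p_\alpha$ that
$$p(F+tG)+p(F-tG)-2p(F)=o(t).$$
The set of $G$ with this property is closed.

Take a minimizing sequence $(v_m)$ for $F$. Its Cesàro means are also minimizing, so by Komlós's theorem we may assume that $\eta_m=Av_m\to\eta$ a.e. Fatou's lemma gives $\int|F|^2/\eta<\infty$. Hence $\eta>0$ a.e. on $\{F\ne0\}$.

For $v\ge0$, both $E_j\bar v$ and $E_jHv$ are at most $2^jHv$. Therefore $(\eta_m)_s\ge\delta2^{-s-j}E_j\bar\eta_m$. By Fatou's lemma,
$$\eta_s\ge\delta2^{-s-j}E_j\bar\eta\qquad(s,j\in\mathbb N).$$
Reverse martingale convergence and the zero–one law give $E_j\bar\eta\to\|\eta\|>0$ a.e. Thus $\eta>0$ a.e. on $\Omega\times\mathbb N$ as well.

The sets $R_n=\{\inf_{m\ge n}\eta_m\ge1/n\}$ increase and cover $\{\eta>0\}$ up to a null set. So we may assume that $G$ is bounded and supported in some $R_n$. Testing both infima with $v_m$ and letting $m\to\infty$ gives
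$$p(F+tG)+p(F-tG)\le2p(F)+nt^2\int|G|^2.\qquad∎$$

**Lemma 3.3 (rotundity).** *Let $F=u\oplus\tau\ne0$ and $F_m^\pm=f_m^\pm\oplus t_m^\pm$ satisfy $\rho(F_m^\pm)\to\rho(F)$. Put $t_m=\frac12(t_m^++t_m^-)$. Suppose that*
$$\tfrac12(f_m^++f_m^-)=u_m+b_m+o(1),\qquad\liminf(\|b_m\|+t_m)\ge\tau,$$
*where $(u_m,b_m)$ is a split sequence with limit $u$. Then, along a subsequence, there are $b_m^\pm\in\ell_1$ with*
$$f_m^\pm=u+b_m^\pm+o(1),\qquad\|b_m^\pm\|+t_m^\pm\to\tau.$$

*Proof.* **Step 1: approximation by the cones.** By convexity and (4),
$$\liminf\tfrac12\big(p(F_m^+)+p(F_m^-)\big)\ge p(F)$$
for $p=\|\cdot\|$ and for every $p=p_\alpha$. The $c_\alpha$-weighted sum of these averages tends to $\rho(F)$. By Fatou's lemma for series, the average therefore tends to $p_\alpha(F)$ for each $\alpha$.

Choose indices $(g,k)$ with $g\to|F|$ and $k\to\infty$. By (1), $\Delta_{(g,k)}(F)\to0$. Since $\|\cdot\|\le p_\alpha$, it follows that
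$$\tfrac12\big(\|F_m^+\|+\|F_m^-\|\big)\to\|F\|.\tag{5}$$
Consequently $\limsup_m\Delta_\alpha(F_m^\pm)\le2\Delta_\alpha(F)$ for every $\alpha$.

Run through the chosen indices slowly enough and apply (2). We obtain indices $\alpha_m=(g_m,k_m)$ such that, for large $m$,
$$g_m\to|F|,\qquad n_m\ge k_m\to\infty,\qquad d_{\alpha_m}(|F_m^\pm|)\to0.\tag{6}$$

**Step 2: signs.** Fix a unimodular function $\varphi$ with $\varphi u=|u|$. Let $\varphi_m$ equal $\varphi$ on the coordinates $\le n_m$. On each later coordinate, let $\varphi_m$ be a unimodular constant, chosen so that $\varphi_mb_m=|b_m|$. By (5),
$$\frac12\sum_\pm\int\big(|f_m^\pm|-\operatorname{Re}\varphi_mf_m^\pm\big)=\tau-t_m-\|b_m\|+o(1)\le o(1).$$
The identity $\big|z-|z|\big|^2=2|z|(|z|-\operatorname{Re}z)$ and Cauchy–Schwarz give the first assertion below. Adding it over the two signs gives the second:
$$\varphi_mf_m^\pm=|f_m^\pm|+o(1),\qquad\big\|(|f_m^\pm|-2|u_m|-2|b_m|)_+\big\|\to0.\tag{7}$$

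Pass to a subsequence with $\|F_m^\pm\|\to\lambda^\pm\|F\|$. By (5), $\lambda^++\lambda^-=2$. We treat the sign $+$; the other is identical. By (6), $|F_m^+|=\gamma_m+o(1)$ with $\gamma_m\in\mathcal G_{\alpha_m}$.

**Step 3: the coordinates up to $n_m$.** We have $P_{k_m}\gamma_m=\eta_mg_m'$, where $\eta_m\in\mathcal C_{k_m}$ is the sum of the coefficients of $\gamma_m$. By independence,
$$\|\gamma_m\|=\|g_m\|\,\mathbb E\eta_m,\qquad\|\eta_mg_m'\|=\|g_m'\|\,\mathbb E\eta_m.$$
Hence $\mathbb E\eta_m\to\lambda^+$ and $\|\eta_mg_m'\|\to\lambda^+\|u\|$.

By Lemma 2.1(1), a subsequence of $(\eta_m)$ tends in measure to a constant $c$. So $\eta_mg_m'\to c|u|$ in measure on each coordinate. By (7), $\eta_mg_m'$ is dominated by $2|u_m|$ up to an $o(1)$ error. Vitali's theorem therefore gives convergence in norm, and comparing norms shows $c|u|=\lambda^+|u|$.

The same domination gives $\|(P_{n_m}-P_{k_m})f_m^+\|\to0$. Using (7) again, we conclude that $P_{n_m}f_m^+\to\lambda^+u$.

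**Step 4: the remaining coordinates.** For $n_m<n<\infty$, the coordinate $\gamma_{m,n}$ lies in $\mathcal C_{k_m}$. Apply Lemma 2.1(2) with $\beta=2|b_{m,n}|$ and sum over these $n$. By (7),
$$\sum_{n}\inf_c\|\gamma_{m,n}-c\|\le o(1)+2^{-k_m}\big(2\|b_m\|+\|\gamma_m\|\big)\to0.$$
Since $\varphi_m$ is constant on each of these coordinates,
$$f_m^+=\lambda^+P_{n_m}u+b_m^++o(1)$$
for some $b_m^+\in\ell_1$ with $P_{n_m}b_m^+=0$. Taking norms gives $\|b_m^+\|+t_m^+\to\lambda^+\tau$.

Now (4) yields $\rho(F)=\lim\rho(F_m^+)\ge\lambda^+\rho(F)$, so $\lambda^+\le1$. Likewise $\lambda^-\le1$. Hence $\lambda^+=\lambda^-=1$. ∎

We also record a way to find small-support vectors in slices.

**Lemma 3.4.** *Let $f\in Z$ be cylindrical with $\rho(f)<1$, and let $\Phi\in Z^*$ satisfy $\operatorname{Re}\Phi(f)>c$. For every large $l$ there is $i$ such that $f_l=\xi_{l,i}f$ satisfies $\rho(f_l)<1$ and $\operatorname{Re}\Phi(f_l)>c$.*

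*Proof.* Use Lemma 3.1(a) and the law of large numbers, which gives $\frac1n\sum_{i\le n}\xi_{l,i}f\to f$ in norm. ∎

We write $U_l=U_{l,i}$ for the chosen $i$. Thus $f_l=1_{U_l}f_l$.

## 4. Proof of Theorem A

Let $Y=L_1(\Omega\times\{1\})$ with the norm $\rho$. It is smooth by Lemma 3.2. It has (M) by Lemma 3.3, applied with $\tau=t_m^\pm=0$ and $b_m=0$.

**The dual has the DPr.** Identify $Y^*$ with $L_\infty(\mu)$, so that $\rho^*\le\|\cdot\|_\infty\le2\rho^*$. Fix $\Phi\in S_{Y^*}$, $\Lambda\in S_{Y^{**}}$ and $a\in(0,1)$. Choose $\Psi\in B_{Y^*}$ and $n\in\mathbb N$ with
$$\operatorname{Re}\Lambda(\Psi)-4/n>1-a.$$
Take a cylindrical $f\in Y$ with $\rho(f)<1$ and $\operatorname{Re}\Phi(f)>1-a/4$. Let $f_l,U_l$ be given by Lemma 3.4 with $c=1-a/4$.

For large $m$ and $m<l\le m+n$, put
$$W_l=U_l\setminus\bigcup_{m<j<l}U_j,\qquad\Psi_l=1_{W_l}\Phi+1_{W_l^c}\Psi.$$
Apply Lemma 3.1(b) successively to $U_{m+1},\dots,U_{m+n}$. For all $h\in Y$ we obtain
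$$\rho(1_{W_l}h)+\rho(1_{W_l^c}h)\le\kappa_m\rho(h),\qquad\kappa_m=\prod_{j=m+1}^{m+n}(1+\omega_j)\to1.$$
Thus $\rho^*(\Psi_l)\le\kappa_m$.

The sets $W_l$ are disjoint, so $\sum_l|\Lambda(\Psi_l-\Psi)|\le\|\Phi-\Psi\|_\infty\le4$. Choose $l=l(m)$ for which the summand is at most $4/n$. For large $m$, the functional $\Psi_l/\kappa_m\in B_{Y^*}$ then satisfies $\operatorname{Re}\Lambda(\Psi_l/\kappa_m)>1-a$.

By independence, $\|1_{W_l^c}f_l\|\le\|f\|\sum_{j>m}\theta_j\to0$. So $\Psi_l(f_l)=\Phi(f_l)+o(1)$. Evaluating at $f_l$ gives $\rho^*(\Phi+\Psi_l/\kappa_m)>2-a$ for large $m$. Hence $Y^*$ has the DPr, and therefore so does $Y$.

**The operator Daugavet property.** Given a slice of $B_Y$, points $x_1,\dots,x_n\in S_Y$ and $a>0$, this property asks for a point $y$ of the slice as follows. For every $z\in B_Y$ there must be an operator of norm at most $1+a$ that sends $y$ to $z$ and moves each $x_i$ by less than $a$.

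By Lemma 3.4, we may take $y=f_l/\rho(f_l)$ in the slice, with $l$ as large as we wish. Let $y^*\in S_{Y^*}$ satisfy $y^*(y)=1$, and consider
$$h\mapsto1_{U_l^c}h+y^*(1_{U_l}h)z.$$
This operator sends $y$ to $z$ and has norm at most $1+\omega_l$. It moves $x_i$ by at most $2\rho(1_{U_l}x_i)$, which tends to $0$ as $l\to\infty$. ∎

## 5. Proof of Theorem B

Let $X$ be separable and contain a copy of $L_1[0,1]$, and hence of $Z$. For $s\in Z$ put
$$[s]=\operatorname{dist}(s,\ell_1)=\sum_n\inf_c\|s_n-c\|.$$
Let $\mathbb Es\in\ell_1$ be the coordinatewise expectation. Then $[s]\le\|s-\mathbb Es\|\le2[s]$. Composing $I-\mathbb E$ with a suitably scaled embedding gives an operator $T_0:Z\to X$ and a constant $C$ with
$$[s]\le\|T_0s\|_X\le C[s].$$

Call $(s_m)\subset Z$ *vanishing* if $\sup_m[s_m]<\infty$ and each coordinate of $s_m$ tends to $0$ in measure. This mode of convergence is metrizable. For a vanishing sequence and $s\in Z$,
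$$[s+s_m]=[s]+[s_m]+o(1).\tag{8}$$

To prove (8), we may assume that $s$ has finitely many nonzero coordinates, and then work on a single coordinate. There $(s_m)$ is bounded in $L_1$, since it tends to $0$ in measure and stays at bounded distance from the constants. So only bounded constants $c$ matter. For these, the inequality $\big||a+b|-|a|-|b|\big|\le2\min(|a|,|b|)$ gives, uniformly in $c$,
$$\|s-c+s_m\|=\|s-c\|+\|s_m\|+o(1).$$
Take the infimum over $c$, both for the given $s$ and for $s=0$.

### An auxiliary norm on $X$

**Lemma 5.1.** *There is an equivalent LUR and smooth norm $N$ on $X$ such that, for every $x\in X$ and every vanishing $(s_m)$,*
$$\liminf\big(N(x+T_0s_m)-\tfrac14[s_m]\big)\ge N(x).$$

*Proof.* **Step 1: the inequality.** Define
$$N_1(x)=\inf\Big\{\liminf_m\big(\|x+T_0s_m\|_X-\tfrac12[s_m]\big):(s_m)\text{ vanishing}\Big\}.$$
We may restrict to sequences for which $\|x+T_0s_m\|_X\to a$ and $[s_m]\to\sigma$ for some $a,\sigma$. By (8),
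$$2\sigma=\lim_m\lim_l[s_m-s_l]\le2a.$$
Also $\|x\|_X\le a+C\sigma$. Hence
$$a-\frac\sigma2\ge\frac a2\ge\max\Big(\frac\sigma2,\frac{\|x\|_X}{2+2C}\Big).\tag{9}$$
So $\|\cdot\|_X/(2+2C)\le N_1\le\|\cdot\|_X$.

Homogeneity of $N_1$ is clear. Given two vanishing sequences, (8) allows us to thin the second so that $[s_m+s_m']=[s_m]+[s_m']+o(1)$. This proves the triangle inequality. Thus $N_1$ is an equivalent norm.

Now fix $x$ and a vanishing $(s_m)$. For each $m$, let $s_m'$ be a far term of a sequence nearly realizing $N_1(x+T_0s_m)$. By (8) and (9), we can arrange that $(s_m')$ is vanishing, that $[s_m+s_m']=[s_m]+[s_m']+o(1)$, and that
$$\|x+T_0(s_m+s_m')\|_X-\tfrac12[s_m']\le N_1(x+T_0s_m)+o(1).$$
Testing $N_1(x)$ with $(s_m+s_m')$ gives
$$\liminf\big(N_1(x+T_0s_m)-\tfrac12[s_m]\big)\ge N_1(x).\tag{10}$$

**Step 2: smoothness.** Let $D:\ell_2\to(X,N_1)$ be a compact contraction with dense range, and put
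$$N_2(x)^2=\inf_{h\in\ell_2}\big(N_1(x-Dh)^2+\|h\|_2^2\big).$$
The dual norm is given by $N_2^*(\phi)^2=N_1^*(\phi)^2+\|D^*\phi\|_2^2$. It is strictly convex because $D^*$ is injective, so $N_2$ is smooth.

Given $x$, choose $\phi$ with $N_2^*(\phi)=1$ and $\phi(x)=N_2(x)$. Then $N_1^*(\phi)\ge1/\sqrt2$. Let $(s_m)$ be vanishing, and let $h_m$ be nearly optimal for $x+T_0s_m$. Every subsequence has a further subsequence along which $[s_m]\to\sigma$ and $h_m\to h$ weakly, so that $Dh_m\to Dh$. Along it, Cauchy–Schwarz and (10) give
$$\liminf N_2(x+T_0s_m)\ge N_1^*(\phi)\Big(N_1(x-Dh)+\frac\sigma2\Big)+\|D^*\phi\|_2\|h\|_2\ge N_2(x)+\frac{\sigma}{2\sqrt2}.$$

**Step 3: rotundity.** Take an equivalent LUR and smooth norm $N_3$, scaled so that $N_3(T_0s)\le[s]/10$. Put $N=N_2+N_3$. This norm is smooth. It is LUR, as is any sum of an LUR norm and an equivalent norm. The required inequality follows from $\frac1{2\sqrt2}-\frac1{10}>\frac14$. ∎

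### The final norm

Put $T=100T_0$. For every $x\in X$ and every vanishing $(s_m)$,
$$\liminf\big(N(x+Ts_m)-25[s_m]\big)\ge N(x).\tag{11}$$
Let $J:\ell_1\to(X,N)$ map $(e_n)$ onto a dense sequence in the unit sphere. Then $J$ is a surjective contraction. Define $Q:Z\to X$ by
$$Qf=J\mathbb Ef+Tf.$$
Since $Q=J$ on $\ell_1$, the operator $Q$ is onto. With $\rho$ from Section 3, set
$$\nu(x)=\inf\big\{\rho(f\oplus N(r)):f\in Z,\ r\in X,\ Qf+r=x\big\}.$$
This is a quotient of an equivalent norm on $Z\oplus X$, so it is an equivalent norm on $X$. We show that $\nu$ has all the required properties. The next lemma is the main estimate.

**Lemma 5.2.** *Let $(f_m,r_m)$ be bounded in $Z\oplus X$, with $Qf_m+r_m\to x$ weakly. After passing to a subsequence, there is a split sequence $(u_m,b_m)$ with limit $u$ such that the limits*
$$\sigma=\lim\|f_m-u_m-b_m\|,\qquad\beta=\lim\big(\|b_m\|+N(r_m)\big)$$
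*exist and, with $r=x-Qu$,*
$$\beta\ge N(r)+24\sigma,\qquad\liminf\rho(f_m\oplus N(r_m))\ge\rho(u\oplus N(r))+4\sigma\ge\nu(x)+4\sigma.$$

*Proof.* Pass to a subsequence with $f_m=u_m'+s_m'$, where $u_m'\to u$ weakly and the $s_m'$ are disjointly supported. Choose $n_m\to\infty$ so slowly that $\mu(s_{m,n}'\ne0)\le1/2$ for $n\le n_m$. Put $u_m=P_{n_m}u_m'$ and $s_m=f_m-u_m$. Then $u_m\to u$ weakly.

On each coordinate $n\le n_m$, zero is a best constant approximation to $s_{m,n}=s'_{m,n}$. So there is $b_m\in\ell_1$ with $P_{n_m}b_m=0$ and $\|s_m-b_m\|=[s_m]$. Pass to a subsequence along which $\sigma$ and $\beta$ exist.

By disjointness, every sequence $\tilde s_m\in\operatorname{conv}\{s_l:l\ge m\}$ is vanishing. By (8) and compactness, we may thin the sequence so that
$$[s+\lambda s_m]\ge[s]+\lambda[s_m]-2^{-m}$$
for all $s\in\operatorname{conv}\{0,s_1,\dots,s_{m-1}\}$ and $\lambda\in[0,1]$. Then every such sequence $(\tilde s_m)$ also satisfies $[\tilde s_m]\to\sigma$.

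Put $y_m=r_m+J\mathbb Es_m$. Then
$$\limsup N(y_m)\le\beta+\sigma,\qquad y_m+Ts_m=Qf_m+r_m-Qu_m\to r\ \text{ weakly}.$$
By Mazur's theorem, there are convex combinations of tails with $\tilde y_m+T\tilde s_m\to r$ in norm. By (11),
$$\beta+\sigma\ge\liminf N(r-T\tilde s_m)\ge N(r)+25\sigma.$$
This is the first inequality. For the second, use $\rho\le2\|\cdot\|$, then (4), then Lemma 3.1(d):
$$\liminf\rho(f_m\oplus N(r_m))\ge\rho(u\oplus\beta)-2\sigma\ge\rho(u\oplus N(r))+6\sigma-2\sigma.\qquad∎$$

Applying Lemma 5.2 to a minimizing sequence shows that the infimum defining $\nu(x)$ is always attained.

### Smoothness

Let $x\ne0$ have the minimizer $(u,r)$, and let $h\in X$.

* If $r\ne0$, use the bound $\nu(x+th)\le\rho(u\oplus N(r+th))$.
* If $r=0$, then $u\ne0$. Write $h=Qv$ and use the bound $\nu(x+th)\le\rho(u+tv)$.

In both cases equality holds at $t=0$. The right side is differentiable there, by Lemma 3.2 and the smoothness of $N$. A convex function touched from above by a differentiable function is differentiable at the point of contact. Hence $\nu$ is smooth.

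### Property (M)

Let $x\ne0$, let $\nu(x_m^\pm)\to\nu(x)$, and let $\frac12(x_m^++x_m^-)\to x$ weakly. Take minimizers $(f_m^\pm,r_m^\pm)$ for $x_m^\pm$, and apply Lemma 5.2 to their averages $(f_m,r_m)$.

By convexity, $\limsup\rho(f_m\oplus N(r_m))\le\nu(x)$. Therefore
$$\sigma=0,\qquad\rho(u\oplus N(r))=\nu(x),\qquad\beta\ge N(r).$$
So Lemma 3.3 applies with $\tau=N(r)$ and $t_m^\pm=N(r_m^\pm)$. Along a subsequence, it gives
$$y_m^\pm:=x_m^\pm-Qu=Jb_m^\pm+r_m^\pm+o(1),\qquad\limsup N(y_m^\pm)\le N(r).$$
Also $\frac12(y_m^++y_m^-)\to r$ weakly. Evaluating a functional that norms $r$ shows that $N(y_m^\pm)\to N(r)$ and $N(y_m^\pm+r)\to2N(r)$. Since $N$ is LUR, $y_m^\pm\to r$. Hence $x_m^\pm\to x$.

### The Daugavet property

We first check that the vectors $Qf$, with $f\in Z$ cylindrical and $\rho(f)<1$, are dense in the unit ball of $\nu$. Suppose that $\rho(f\oplus N(r))<1$. Lemma 3.1(c), applied to the map that moves $\infty$ to $n$ and fixes all other points, gives $\rho(f+N(r)e_n)<1$ for all large $n$. The vectors
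$$Q(f+N(r)e_n)=Qf+N(r)Je_n$$
cluster at $Qf+r$. Since cylindrical functions are dense in $Z$, the claim follows.

Now fix $y\in X$, a functional $x^*$ with $\nu^*(x^*)=1$, and $a\in(0,1)$. By the claim and Lemma 3.4, for large $l$ there are $f_l=1_{U_l}f_l$ with
$$1>\rho(f_l)\ge\nu(Qf_l)\ge\operatorname{Re}x^*(Qf_l)>1-a.$$
Let $(f_l+v_l,r_l)$ be a minimizer for $y+Qf_l$, and put $V_l=v_l\oplus N(r_l)$. The pairs $(v_l,r_l)$ are bounded and satisfy $Qv_l+r_l=y$. By Lemma 3.1(b),
$$\begin{aligned}\nu(y+Qf_l)=\rho(f_l+V_l)&\ge\rho(f_l+1_{U_l}V_l)+\rho(1_{U_l^c}V_l)-o(1)\\&\ge\rho(f_l)+\rho(V_l)-4\|1_{U_l}V_l\|-o(1).\end{aligned}$$

Apply Lemma 5.2 to $(v_l,r_l)$. Along the resulting subsequence, $\liminf\rho(V_l)\ge\nu(y)+4\sigma$. We also have $\limsup\|1_{U_l}V_l\|\le\sigma$. Indeed, $\mu(U_l)\to0$, the $u_l$ converge weakly, and the functions $b_l\oplus N(r_l)$ are bounded with constant coordinates.

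Consequently
$$\limsup_l\nu(y+Qf_l)\ge\nu(y)+1-a.$$
Since $a$ is arbitrary, the slice criterion gives the DPr. This proves Theorem B. ∎

## 6. Proof of Theorem C

This section is independent of the preceding ones. Let $(X,\|\cdot\|)$ be separable with the DPr, and let $0<\varepsilon\le1$.

Let $\mathcal S$ be the set of seminorms $q\le\|\cdot\|$ on $X$. It is compact and metrizable in the topology of pointwise convergence. For $\mathbf q=(q_l)\in\mathcal S^{\mathbb N}$, put
$$|x|_{\mathbf q}=\|x\|+\varepsilon\sum_l2^{-l}q_l(x).$$
We show that a generic $\mathbf q$, in the sense of Baire category, gives the required norm.

**Strict convexity.** For generic $\mathbf q$, the set $\{q_l\}$ is dense in $\mathcal S$. If nonzero $x,y$ are not positive multiples of each other, some $\phi\in B_{X^*}$ satisfies $|\phi(x+y)|<|\phi(x)|+|\phi(y)|$. By density, some $q_l$ satisfies the same strict inequality. So $|\cdot|_{\mathbf q}$ is strictly convex.

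**Reduction of the DPr to a density statement.** Let $G(x,y,\delta)$ be the set of $\mathbf q$ for which there are finitely many $z_i\in X$ with
$$\operatorname{dist}(x,\operatorname{conv}\{z_i\})<\delta,\qquad|z_i|_{\mathbf q}<|x|_{\mathbf q}+\delta,\qquad|y+z_i|_{\mathbf q}>|y|_{\mathbf q}+|x|_{\mathbf q}-\delta.$$
This set is open. Suppose $\mathbf q$ belongs to it for all $x,y$ in a countable dense set and all rational $\delta>0$. Then the slice criterion gives the DPr for $|\cdot|_{\mathbf q}$. It therefore suffices to prove that each $G(x,y,\delta)$ is dense.

By scaling $(x,y,\delta)$, assume $\|x\|<1<\|x\|+\delta/4$. A basic open set restricts only the values of $q_1,\dots,q_n$ at finitely many vectors. Let $F$ be the span of these vectors and $x,y$. Increase $n$ so that $2^{-n}(1+\|y\|)<\delta/4$.

By Hahn–Banach, a nonempty basic open set contains a point with
$$q_l=\max_{\phi\in\Phi_l}|\phi|\qquad(l\le n),$$
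where each $\Phi_l$ is a finite subset of the open dual unit ball. We shall enlarge the sets $\Phi_l$ within that ball without changing $q_l|_F$. This keeps $\mathbf q$ in the basic open set.

**One step.** Suppose that $w\in F$, $\|w\|<1$, $\phi_l\in\Phi_l$, $0\le\zeta<1$, and that $\lambda_l\ge0$ satisfy
$$|\phi_l(w)|+\lambda_l\le q_l(w)\qquad(l\le n).\tag{12}$$
Take $\eta'>0$ so small that $\zeta$ and all $\|\phi_l\|$ are less than $1-\eta'$. We claim that there are finitely many $z_i$ in the open unit ball such that

* $\operatorname{dist}(w,\operatorname{conv}\{z_i\})<\eta'$;
* $\phi(z_i)=\phi(w)$ for every $\phi\in\bigcup_l\Phi_l$;
* $\|e+tz_i\|\ge(1-\eta')(\|e\|+|t|)$ for all $e\in F$ and all scalars $t$.

Indeed, conditions of the form $\|e+z\|>2-a$ are weakly open in $z$. Apply the result of [S] successively to the points of a fine finite net of $S_F$. This gives a net in $B_X$ that converges weakly to $w$ and satisfies the third condition with error $\eta'/4$. The same argument works in a ball of radius slightly less than $1$, with error $\eta'/2$. A norm-null correction of the net ensures the second condition, and Mazur's theorem gives the first.

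By the third condition and Hahn–Banach, there are functionals $\psi_{l,i}$ of norm less than $1$ that agree with $\phi_l$ on $F$ and satisfy $\psi_{l,i}(z_i)=\zeta$. Add to $\Phi_l$ the functionals
$$\phi_{l,i}=(1-\lambda_l)\phi_l+\lambda_l\psi_{l,i}.$$
By (12), $|\phi_{l,i}(z_j)|\le q_l(w)$ for all $i,j$. Thus $q_l|_F$ is unchanged, and after the enlargement
$$q_l(z_i)=q_l(w),\qquad\phi_{l,i}|_F=\phi_l|_F,\qquad\phi_{l,i}(z_i)=(1-\lambda_l)\phi_l(w)+\lambda_l\zeta.$$

**Iteration.** Fix a small $\eta>0$ and put $\kappa_l=q_l(x)$. Add to $\Phi_l$ a suitable multiple of one of its elements, by a scalar of modulus less than $1$. In this way we obtain $\phi_l\in\Phi_l$ such that $\operatorname{Re}\phi_l(y)>q_l(y)-\eta$, and $|\phi_l(x)|<\kappa_l$ unless $\kappa_l=0$.

Apply the step to $w=x$, with $\zeta=0$ and $\lambda_l=\kappa_l-|\phi_l(x)|$. Then apply it in turn to each resulting $z_i$, using its functionals $\phi_{l,i}$ and the same $\zeta$ and $\lambda_l$. Continue in this way. Before every application, enlarge $F$ to contain all vectors chosen so far. Condition (12) is preserved throughout.

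After $m$ generations, the $l$-th functional attached to each new vector takes at that vector the value $a_l=(1-\lambda_l)^m\phi_l(x)$. Fix $m$ in advance so that all $|a_l|<\eta$, and use errors $\eta'<\eta/(m+1)$ throughout.

Perform one last generation, with $\lambda_l=\kappa_l-|a_l|$ and $\zeta=1-\eta$. At each resulting vector $z$, the $l$-th attached functional has real part at least $\kappa_l-3\eta$. Its value at $y$ is still $\phi_l(y)$. So the convex hull of these vectors comes within $\eta$ of $x$, and each of them satisfies
$$\|z\|<1,\qquad\|y+z\|\ge(1-\eta)(\|y\|+1),$$
$$q_l(z)=q_l(x),\qquad q_l(y+z)\ge q_l(y)+q_l(x)-4\eta\qquad(l\le n).$$
If $\eta(\|y\|+5)<\delta/2$, these vectors show that the modified $\mathbf q$ belongs to $G(x,y,\delta)$. This set is therefore dense, and Baire's theorem completes the proof. ∎
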